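\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\bC{\mathbb C}
\newcommand\bS{\mathbb S}
\newcommand\bT{\mathbb T}
\newcommand\cB{\mathcal B}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\bQ{\mathbf Q}
\newcommand\wt{\mathrm{wt}}
\newcommand\ann{\mathrm{ann}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ind}{Ind}

\title{Representations of Mackey Lie algebras without dual bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

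\begin{abstract}
Let $W\otimes V\to\bC$ be a non-degenerate pairing of infinite-dimensional vector spaces, with Mackey Lie algebra $\fg^M$. Chirvasitu solved three problems of Penkov and Serganova on the category $\bT_{\End(V)}$ of tensor modules for pairings that have dual bases. We solve them for every pairing. First, a limit of weight functors is a tensor equivalence $\bT_{\End(V)}\to\bT_{\fsl(V,W)}$, and we determine when a single weight functor suffices. Second, all objects of $\bT_{\End(V)}$ have finite length over $\fg^M$ if and only if $V^*\otimes V^*$ does. This follows from a theorem on modules over an arbitrary associative algebra. Third, we compute the socle filtration over $\fg^M$ of every object, with no finiteness assumption. A realization theorem shows that the second result is sharp: $V^*$ can have length two while $V^*\otimes V^*$ has infinite length.
\end{abstract}

\tableofcontents

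\section*{Introduction}

A non-degenerate pairing $W\otimes V\to\bC$ of infinite-dimensional vector spaces identifies $W$ with a subspace of $V^*$. Penkov and Serganova \cite{PS} study two Lie algebras attached to it. One is the traceless part $\fg=\fsl(V,W)$ of the algebra $V\otimes W$ of finite-rank operators. The other is the Mackey Lie algebra $\fg^M=\fgl^M(V,W)$ of all operators on $V$ whose transposes preserve $W$. The category $\bT_\fg$ consists of the subquotients of finite direct sums of the $\fg$-modules $W^{\otimes m}\otimes V^{\otimes n}$. The category $\bT_{\End(V)}$ is built in the same way from the $\End(V)$-modules $(V^*)^{\otimes m}\otimes V^{\otimes n}$. By \cite{PS}, both are abstractly equivalent to the category $\bT_{\fsl(\infty)}$ of \cite{DPS,SS}.

Chirvasitu \cite{Chi} answered three questions raised in \cite{PS}. His main theorem assumes that $V$ and $W$ have dual bases, and says that taking the weight vectors for the diagonal subalgebra of $\fg$ is a tensor equivalence $\bT_{\End(V)}\to\bT_\fg$. For $V$ and $W$ of countable dimension, he also showed that the objects of $\bT_{\End(V)}$ have finite length over $\fg^M$, and found the socle filtrations of the simple ones. The resulting category of $\fg^M$-modules was then described in detail by Chirvasitu and Penkov, in countable dimension \cite{CP1} and for dual bases of any cardinality \cite{CP2}. The module $W^*$ was adjoined in \cite{CP3}, and by Penkov and Tsanov \cite{PT} in dimension $\aleph_t$ with $t$ finite.

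All of these papers assume dual bases, which exist automatically when $V$ and $W$ have countable dimension \cite{M}. Without them $\fg$ has no local Cartan subalgebra \cite[Proposition 1.4]{PS}, so the functor in the main theorem of \cite{Chi} is not defined. The operators obtained by partitioning a basis are also lost. Indeed, we will see that $\fg^M$ can be as small as $\bC\oplus(V\otimes W)$.

The aim of this paper is to settle the three problems for all pairings. It is organized as follows.

In Section~\ref{se.main} we remove the hypothesis from the main theorem of \cite{Chi}. The equivalence is given by the vectors that are sums of weight vectors for every sufficiently large copy of $\fsl(\infty)$ in $\fg$ (Theorem~\ref{th.main}).

In Section~\ref{se.length} we show that finite length is decided by the tensor square (Theorem~\ref{th.length}). This holds with or without $W^*$ adjoined, and in fact for left and right modules over any associative algebra (Theorem~\ref{th.assoc}).

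Section~\ref{se.socle} expresses the socle filtration of every object of $\bT_{\End(V)}$, simple or not, through that of $V^*$ (Theorem~\ref{th.socle}). We treat the terms of finite index, which exhaust the module whenever it has finite length. We do not treat transfinite terms, nor socle filtrations of tensors involving $W^*$.

Section~\ref{se.real} constructs pairings with prescribed $\fg^M/(V\otimes W)$ and $V^*/W$ (Theorem~\ref{th.real}). They show that the tensor square in the finite length criterion cannot be replaced by $V^*$.

\section{Explicit equivalence between \texorpdfstring{$\bT_{\End(V)}$}{TEnd(V)} and \texorpdfstring{$\bT_\fg$}{Tg} for every pairing}\label{se.main}

Fix an arbitrary non-degenerate pairing. We also regard $\fg^M$ as an associative algebra, acting on $V$ from the left and on $V^*$ from the right by $fa=f\circ a$. The operator $v\otimes w$ is $u\mapsto w(u)v$, so that $f(v\otimes w)=f(v)w$. Any associative algebra is a Lie algebra, and its right modules are Lie modules via $a\cdot f=-fa$. Unless stated otherwise, tensor products are over $\bC$ and carry the Lie action. Put
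\[
I^{m,n}=(V^*)^{\otimes m}\otimes V^{\otimes n},\qquad J^{m,n}=W^{\otimes m}\otimes V^{\otimes n}.
\]
An \emph{$i$-fold contraction} applies the pairing to $i$ disjoint pairs of positions. The tensors killed by all $1$-fold contractions are \emph{traceless}; they form subspaces $I^{m,n}_0$ and $J_0^{m,n}$. The \emph{slices} of a tensor in a given position are the vectors obtained by applying linear forms to all other positions. Schur functors are denoted by $\bS_\lambda$.

We use the following facts about $\bT_\fg$. They come from \cite{PSt,DPS} for $\fsl(\infty)$, and hold for every pairing by the monoidal equivalences of \cite[\S\S5,7]{PS}.
\begin{itemize}
\item[(T1)] The $J^{m,n}$ are injective and of finite length, and every object embeds in a finite direct sum of them.
\item[(T2)] The morphisms $J^{m,n}\to J^{m',n'}$ have a basis consisting of contractions followed by permutations of the remaining positions.
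\item[(T3)] The submodule $\soc^{i+1}J^{m,n}$ is the joint kernel of the $(i+1)$-fold contractions. The traceless tensors in $\bS_\lambda W\otimes\bS_\mu V$ form a simple module $V_{\lambda,\mu}$ with endomorphism ring $\bC$, and $J_0^{m,n}$ is a direct sum of such modules.
\end{itemize}
The same statements hold in $\bT_{\End(V)}$ with $I^{m,n}$ in place of $J^{m,n}$. There the simple objects are denoted by $W_{\lambda,\mu}$.

For an abelian subalgebra $\fh\subseteq\End(V)$ and $M\in\bT_{\End(V)}$, let $\Gamma^{\wt}_\fh(M)$ be the sum of the $\fh$-weight spaces of $M$. A \emph{countable pair} $P=(V',W')$ consists of non-degenerately paired subspaces $V'\subseteq V$ and $W'\subseteq W$ of countably infinite dimension. Such a pair has dual bases \cite{M}. The local Cartan subalgebras of $\fsl(V',W')$ are its diagonal subalgebras with respect to the various dual bases \cite[Proposition 1.4]{PS}. Let $\Gamma_P^{\wt}(M)$ be the intersection of the $\Gamma^{\wt}_\fh(M)$ over these subalgebras. Order the countable pairs by inclusion and set
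\[
\Gamma^{\wt}(M)=\bigcup_{P_0}\ \bigcap_{P\supseteq P_0}\Gamma^{\wt}_P(M).
\]
When $V$ and $W$ have countable dimension, this is the functor $\Gamma^{\wt}$ of \cite{PS,Chi}.

We compare it with the annihilator condition used in \cite{DPS,PS}. Let $\Gamma^{\ann}(M)$ consist of the vectors killed by $\fg\cap(W_0^\perp\otimes V_0^\perp)$ for some finite-dimensional $V_0\subset V$ and $W_0\subset W$.

\begin{theorem}\label{th.main}
Let $W\otimes V\to\bC$ be any non-degenerate pairing.
\begin{itemize}
\item[(a)] The functors $\Gamma^{\wt}$ and $\Gamma^{\ann}$ coincide on $\bT_{\End(V)}$, and define a tensor equivalence $\bT_{\End(V)}\to\bT_\fg$.
\item[(b)] For an abelian subalgebra $\fh\subseteq\End(V)$, we have $\Gamma_\fh^{\wt}=\Gamma^{\wt}$ on $\bT_{\End(V)}$ if and only if $V$ is the direct sum of its $\fh$-weight spaces $V^\varphi$ and $W=\bigoplus_\varphi(V^\varphi)^*$.
\end{itemize}
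\end{theorem}

If dual bases exist, their diagonal subalgebra satisfies (b), and we recover \cite[Theorem 1.1]{Chi}. In general the limit cannot be avoided. For example, $\bigoplus(V^\varphi)^*$ has zero or infinite codimension in $V^*$, so no $\fh$ satisfies (b) when $W$ is a hyperplane.

The proof rests on a grading which we will use again in Section~\ref{se.socle}. Choose a basis $\cB$ of $V^*$ containing a basis of $W$. Let $V_0\subset V$ be finite-dimensional. Since $W\to V_0^*$ is onto, we can add an element of $W$ to each $b\in\cB\setminus W$ so that it vanishes on $V_0$. Having done so, define the \emph{content} of $b_1\otimes\dots\otimes b_m\otimes u$, where $b_i\in\cB$ and $u\in V_0^{\otimes n}$, to be the multiset of the non-zero classes $b_i+W$. Content is a grading on $I^{m,n}(V_0):=(V^*)^{\otimes m}\otimes V_0^{\otimes n}$.

Below, $I$ and $I'$ denote finite direct sums of modules $I^{m,n}$. Notation introduced for the $I^{m,n}$ is extended to such sums additively.

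\begin{lemma}\label{le.grading}
\begin{itemize}
\item[(a)] Every morphism $I\to I'$ in $\bT_{\End(V)}$ restricts to a graded map $I(V_0)\to I'(V_0)$. For every subobject $M\subseteq I$, the space $M\cap I(V_0)$ is graded.
\item[(b)] Let $\mathcal C$ be a set of contents. Suppose $\Phi(I^{m,n})\subseteq I^{m,n}$ are subspaces that meet each $I^{m,n}(V_0)$ in the sum of the components with content in $\mathcal C$. Then $\Phi(M)=M\cap\Phi(I)$ does not depend on the embedding $M\subseteq I$, and $\Phi$ is an exact functor.
\end{itemize}
\end{lemma}

\begin{proof}
Permutations preserve content. So do contractions, because $\cB\setminus W$ vanishes on $V_0$. The first claim of (a) now follows from (T2). By (T1) every subobject of $I$ is the kernel of a morphism $I\to I'$, which gives the second.

By (T1), a morphism between subobjects $M\subseteq I$ and $M'\subseteq I'$ extends to a morphism $I\to I'$. Hence it maps $\Phi(M)$ into $\Phi(M')$. Applied to the identity, this gives independence of the embedding. Left exactness is clear. Suppose $M\to M'$ is onto and $z'\in\Phi(M')$. Lift $z'$ to $z\in M$ and choose $V_0$ with $z\in I(V_0)$. The components of $z$ with content in $\mathcal C$ add up to a lift of $z'$ in $\Phi(M)$.
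\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Let $\Gamma$ be the exact functor given by the empty content, so that $\Gamma(I^{m,n})=J^{m,n}$. It takes values in $\bT_\fg$. For $M\subseteq I$ and $M'\subseteq I'$ we have
\[
\Gamma(M\otimes M')=(M\otimes M')\cap(\Gamma I\otimes\Gamma I')=\Gamma M\otimes\Gamma M',
\]
so $\Gamma$ is a tensor functor. By (T2), it is an equivalence between the finite sums of the $I^{m,n}$ and those of the $J^{m,n}$. By (T1), every object of either category is the kernel of a map between such sums, and morphisms of objects are morphisms of these presentations modulo homotopy. Thus $\Gamma$ is an equivalence.

It remains to identify $\Gamma$ with the functors in the statement. Each of them is additive and sends a submodule $M\subseteq I$ to the intersection of $M$ with its value on $I$. (For additivity of $\Gamma^{\wt}$, the countable pairs are directed by the construction below.) So it suffices to evaluate them on $I^{m,n}$. Clearly $J^{m,n}$ lies in both $\Gamma^{\ann}(I^{m,n})$ and $\Gamma^{\wt}(I^{m,n})$.

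Let $z\in I^{m,n}\setminus J^{m,n}$, and let $V_0,W_0$ be given. Choose finite-dimensional $E\supseteq W_0$ and $V_1\supseteq V_0$ with $z\in E^{\otimes m}\otimes V_1^{\otimes n}$. There is a vector $v\in(E\cap W)^\perp$ on which some slice of $z$ does not vanish. Choose $w\in W\setminus E$ vanishing on $V_1+\bC v$. Then $v\otimes w\in\fg\cap(W_0^\perp\otimes V_0^\perp)$. Moreover $(v\otimes w)\cdot z\ne0$, since its terms have $w$ in different positions and are not all zero. Hence $\Gamma^{\ann}=\Gamma$.

For the weight functors we use two facts from \cite[Lemmas 1.3 and 1.7]{Chi}, valid for any abelian $\fh$.
\begin{itemize}
\item The slices, in one position, of the elements of a finite-dimensional $\fh$-submodule of a tensor product span a finite-dimensional $\fh$-submodule.
\item A finite-dimensional $\fh$-submodule of a product of weight spaces with distinct weights lies in their direct sum.
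\end{itemize}
Under the conditions of (b) we have $V^*=\prod(V^\varphi)^*$, and these facts give $\Gamma^{\wt}_\fh(I^{m,n})=J^{m,n}$. Conversely, the equalities $\Gamma_\fh^{\wt}(V)=V$ and $\Gamma_\fh^{\wt}(V^*)=W$ give those conditions. This proves (b) with $\Gamma$ in place of $\Gamma^{\wt}$.

Finally, let $z\in E^{\otimes m}\otimes V_1^{\otimes n}$, with $E$ and $V_1$ finite-dimensional, lie in $\Gamma_P^{\wt}(I^{m,n})$ for all $P\supseteq P_0$. The points of a countable-dimensional subspace of $V^*$ are separated by a countable-dimensional subspace of $V$. Likewise, those of a countable-dimensional subspace of $V$ are separated by one of $W$. Alternating these two enlargements countably often, we find a countable pair $P=(V',W')\supseteq P_0$ such that $V'$ separates the points of $E+W'$.

Let $\fh$ be a local Cartan subalgebra of $\fsl(V',W')$. Then $E+W'$ is an $\fh$-module and embeds in $(V')^*$. The latter is a product of lines with distinct weights, whose direct sum is $W'$. By the two facts above, the slices of $z$ in the first $m$ positions lie in $W'$. Thus $z\in J^{m,n}$, and $\Gamma^{\wt}=\Gamma$.
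\end{proof}

\section{When restrictions from \texorpdfstring{$\bT_{\End(V)}$}{TEnd(V)} to \texorpdfstring{$\fg^M$}{gM} have finite length}\label{se.length}

Call a simple module \emph{absolutely simple} if its endomorphism ring is $\bC$.

\begin{theorem}\label{th.length}
For every non-degenerate pairing the following conditions on $\fg^M$-modules are equivalent.
\begin{itemize}
\item[(i)] Every object of $\bT_{\End(V)}$ has finite length.
\item[(ii)] The module $V^*\otimes V^*$ has finite length.
\item[(iii)] The module $V^*/W$ has finite length and its composition factors are absolutely simple.
\end{itemize}
Moreover, all the modules $(V^*)^{\otimes m}\otimes(W^*)^{\otimes n}$ have finite length if and only if $(V^*\oplus W^*)^{\otimes2}$ does.
\end{theorem}

We deduce this from a statement that does not involve a pairing.

\begin{theorem}\label{th.assoc}
Let $R$ be a unital associative $\bC$-algebra, $X$ a right $R$-module and $Y$ a left $R$-module. The following are equivalent.
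\begin{itemize}
\item[(i)] All $X^{\otimes m}\otimes Y^{\otimes n}$ have finite length over the Lie algebra $R$.
\item[(ii)] The module $(X\oplus Y)^{\otimes2}$ has finite length over the Lie algebra $R$.
\item[(iii)] Both $X$ and $Y$ have finite length, their composition factors are absolutely simple, and $\dim S\otimes_RT<\infty$ for all composition factors $S$ of $X$ and $T$ of $Y$.
\end{itemize}
\end{theorem}

Density arguments for Schur functors of a single module appear in \cite[Proposition 4.5]{CP2}. Here we must also handle left and right modules linked by several invariant pairings. A related theory of spaces with several generic forms is developed in \cite{Sn}.

A division algebra over $\bC$ other than $\bC$ contains a copy of $\bC(t)$. This is how the next observation will be applied.

\begin{lemma}\label{le.theta}
If $S$ and $S'$ are non-zero $\bC(t)$-vector spaces, then $t\otimes1-1\otimes t$ is injective and not surjective on $S\otimes S'$.
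\end{lemma}

\begin{proof}
The space $S\otimes S'$ is a free module over the domain $\bC(t)\otimes\bC(t)$. The given element is non-zero. It is not a unit, because the multiplication map to $\bC(t)$ kills it.
\end{proof}

For the next three statements we make the following assumption.
\begin{itemize}
\item[($*$)] The modules $X=\bigoplus S_i$ and $Y=\bigoplus T_j$ are finite sums of pairwise non-isomorphic, infinite-dimensional, absolutely simple modules, and $N=X\otimes_RY$ is finite-dimensional.
\end{itemize}
Write $\langle x,y\rangle\in N$ for the class of $x\otimes y$. Contractions and traceless tensors now refer to this $N$-valued pairing. Subspaces and linear maps are \emph{graded} if they respect the decompositions of $X$ and $Y$. A \emph{pair} $(E,E')$ consists of finite-dimensional graded subspaces $E=\bigoplus E_i\subset X$ and $E'=\bigoplus E'_j\subset Y$. It is \emph{isotropic} if $\langle E,E'\rangle=0$.

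\begin{lemma}\label{le.density}
Let $(E,E')$ be a pair. Let $\alpha:E\to X$ and $\beta:E'\to Y$ be graded maps with $\langle\alpha x,y\rangle=\langle x,\beta y\rangle$ for all $x\in E$ and $y\in E'$. Then some $a\in R$ acts as $\alpha$ on $E$ and as $\beta$ on $E'$.
\end{lemma}

\begin{proof}
By the Jacobson density theorem some element of $R$ acts as $\beta$ on $E'$. Subtracting it, we may assume $\beta=0$, and hence $\langle\alpha E,E'\rangle=0$.

View a homogeneous basis of $E$ as one element $e$ of a direct sum $\tilde X$ of modules $S_i$, with one summand for each basis vector. Define $e'\in\tilde Y$ in the same way from $E'$. By density, $\tilde X=eR$ and $\tilde Y=Re'\cong R/L$, where $L$ is the annihilator of $E'$. Therefore
\[
\tilde X\otimes_R\tilde Y\cong\tilde X/\tilde XL=\tilde X/eL.
\]
The class of $\alpha(e)$ on the right corresponds to $\alpha(e)\otimes e'$ on the left, all of whose components vanish. So $\alpha(e)=ea$ for some $a\in L$.
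\end{proof}

\begin{lemma}\label{le.span}
The space of traceless tensors in $X^{\otimes m}\otimes Y^{\otimes n}$ is the sum of the spaces $E^{\otimes m}\otimes E'^{\otimes n}$ over all isotropic pairs.
\end{lemma}

\begin{proof}
We may assume that $m$, $n$ and $d=\dim N$ are positive. If $\langle x,y\rangle=0$, then all homogeneous components of $x$ and $y$ are orthogonal, because $N=\bigoplus S_i\otimes_RT_j$. So it suffices to write a traceless tensor $z$ as a linear combination of tensors $x_1\otimes\dots\otimes x_m\otimes y_1\otimes\dots\otimes y_n$ with all $\langle x_p,y_q\rangle=0$.

A non-zero $\nu\in N^*$ gives a non-zero module map $X\to Y^*$, whose image is infinite-dimensional. Thus the form $\nu\langle\cdot,\cdot\rangle$ has infinite rank. Put $\rho=(m+1)nd$. As the pair $(E,E')$ grows, the conditions that this form have rank at most $\rho$ on $E\times E'$ define decreasing closed subsets of $\mathbb P(N^*)$ with empty intersection. We can therefore fix a pair $(E,E')$ with $z\in E^{\otimes m}\otimes E'^{\otimes n}$ on which all these forms have rank greater than $\rho$.

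Let $\mathcal Z\subseteq E^m\times E'^n$ be the subscheme defined by the $mnd$ scalar equations $\langle x_p,y_q\rangle=0$. Call $(y_q)\in E'^n$ \emph{bad} if the map $E\to N^n$, $x\mapsto(\langle x,y_q\rangle)_q$, is not onto. This means that $\sum_q\nu_q\langle\cdot,y_q\rangle$ vanishes on $E$ for some non-zero $(\nu_q)\in(N^*)^n$. For fixed $(\nu_q)$ this is a linear condition of codimension greater than $\rho$. Hence the bad locus, which is closed, has codimension greater than $\rho-nd=mnd$.

Every component of $\mathcal Z$ has codimension at most $mnd$, so it contains points that are not bad. At such points the Jacobian of the equations with respect to the $x_p$ has rank $mnd$. Thus $\mathcal Z$ is a generically smooth complete intersection, and so it is reduced.

A multilinear form vanishing on the points of $\mathcal Z$ therefore lies in the ideal generated by the equations. Taking the multilinear component, we see that it is a sum of forms that factor through contractions. Hence it kills $z$, which proves the claim.
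\end{proof}

\begin{proposition}\label{pr.simple}
For any partitions $\lambda_i$ and $\mu_j$, the traceless tensors in $\bigotimes_i\bS_{\lambda_i}S_i\otimes\bigotimes_j\bS_{\mu_j}T_j$ form a simple module $H$ over the Lie algebra $R$.
\end{proposition}

\begin{proof}
For a pair $(E,E')$ put $U(E,E')=\bigotimes\bS_{\lambda_i}E_i\otimes\bigotimes\bS_{\mu_j}E'_j$. Apply the projections onto the $S_i$ and $T_j$, followed by Young symmetrizers, to Lemma~\ref{le.span}. This shows that $H$ is the sum of the $U(E,E')$ over isotropic pairs. There are isotropic pairs with all $E_i$ and $E_j'$ arbitrarily large, so $H\neq0$.

If $(E,E')$ is isotropic, then by Lemma~\ref{le.density} every element of $\prod\fgl(E_i)\times\prod\fgl(E'_j)$ is induced by an element of $R$. The space $U(E,E')$ is simple or zero over this Lie algebra. Hence it is contained in every submodule of $H$ that meets it non-trivially.

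Let $L\subseteq H$ be a submodule, $0\ne z\in L$, and $(F,F')$ any isotropic pair. We show that $U(F,F')\subseteq L$. Choose a pair $(E,E')$ containing $(F,F')$ with $z\in U(E,E')$. Orthogonals of finite-dimensional subspaces have finite codimension. So we can choose graded copies $\tilde E\subset X$ of $E$ and $\tilde E'\subset Y$ of $E'$ with
\[
\tilde E\cap E=0,\qquad\tilde E'\cap E'=0,\qquad\langle\tilde E,E'\rangle=0,\qquad\langle E+\tilde E,\tilde E'\rangle=0.
\]
By Lemma~\ref{le.density}, some $a\in R$ maps $E$ and $E'$ isomorphically onto $\tilde E$ and $\tilde E'$ and kills the latter two spaces. Let $r$ be the number of tensor positions. Applying $a$ to $z$ exactly $r$ times gives $\pm r!$ times the copy of $z$ in $U(\tilde E,\tilde E')$. The pair $(F\oplus\tilde E,F'\oplus\tilde E')$ is isotropic, and $L$ meets its space $U$ non-trivially. So $L$ contains that space, and with it $U(F,F')$.
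\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.assoc}]
Clearly (i) implies (ii). Assume (ii). Tensoring a chain of submodules of $X$ with $X$ shows that $X$ has finite length, and similarly for $Y$. If a composition factor $S$ were not absolutely simple, Lemma~\ref{le.theta} would give an injective, non-surjective endomorphism of the finite length module $S\otimes S$. This is impossible. Finally, $S\otimes_RT$ is a quotient of $S\otimes T$ with trivial Lie action, so it is finite-dimensional. This proves (iii).

Next we prove (i) under assumption ($*$), by induction on $m+n$. By Lemma~\ref{le.span} and Proposition~\ref{pr.simple}, the traceless tensors in $X^{\otimes m}\otimes Y^{\otimes n}$ form a finite sum of simple modules. The quotient by them is zero if $mn=0$. Otherwise it embeds in a sum of $mn$ copies of $N\otimes X^{\otimes m-1}\otimes Y^{\otimes n-1}$, where $N$ is a trivial module. This completes the induction.

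Now assume (iii). It suffices to show that a tensor product of composition factors has finite length over some Lie subalgebra of $R$. Let $\mathfrak j$ be the common annihilator of the finite-dimensional composition factors, an ideal of finite codimension. We use the subalgebra $R'=\bC1+\mathfrak j$.

Let $S$ be an infinite-dimensional composition factor of $X$. It is cyclic, so $S\mathfrak j\ne0$, and by simplicity $s\mathfrak j=S$ for all $0\ne s\in S$. Thus $S$ is simple over $R'$. Since $S=S\mathfrak j$, every $R'$-linear map from $S$ to an $R$-module is $R$-linear, and $S\otimes_{R'}T=S\otimes_RT$ for every left $R$-module $T$. The same reasoning applies to $Y$. So the sums of the distinct infinite-dimensional factors of $X$ and of $Y$ satisfy ($*$) over $R'$, and tensor products of these factors have finite length. The finite-dimensional factors are sums of one-dimensional $R'$-modules, and tensoring with a one-dimensional module does not change length. This proves (i).
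\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.length}]
Take $R=\fg^M$. The modules $V$ and $W$ are simple. They are absolutely simple, since a rank one idempotent has one-dimensional image on each. If $w_0(v_0)=1$, then $w\otimes v=w(v)\,w_0\otimes v_0$ in $W\otimes_RV$, so this space has dimension at most one. The ideal $V\otimes W$ kills $V^*/W$ and satisfies $(V\otimes W)V=V$. Hence $S\otimes_RV=0$ for every subquotient $S$ of $V^*/W$.

Theorem~\ref{th.assoc} with $(X,Y)=(V^*,V)$ now shows that (iii) implies (i). With $(X,Y)=(V^*,0)$ it shows that (ii) implies (iii). It is clear that (i) implies (ii). For the last assertion take $(X,Y)=(V^*,W^*)$.
\end{proof}

\section{Socle filtrations of arbitrary \texorpdfstring{$\bT_{\End(V)}$}{TEnd(V)}-objects over \texorpdfstring{$\fg^M$}{gM}}\label{se.socle}

The pairing is again arbitrary, and $\soc^k$ now refers to $\fg^M$, with $\soc^0=0$. For $M\in\bT_{\End(V)}$, we write $0=M_{-1}\subseteq M_0\subseteq M_1\subseteq\cdots$ for the socle filtration over $\End(V)$, which is known from (T3).

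Put $X_j=\soc^{j+1}V^*$. We have $X_0=W$, since $f(V\otimes W)=W$ for every non-zero $f\in V^*$. Let $X'_j$ be the largest submodule of $X_j$ all of whose simple subquotients are absolutely simple. Let $X_\infty$ and $X'_\infty$ be the unions of these two chains. Then $X'_0=W$ and $X'_j=X'_\infty\cap X_j$. Define $\fg^M$-submodules
\[
\Gamma_k(I^{m,n})=\sum_{j_1+\dots+j_m\le k}\ \sum_{p=1}^m X'_{j_1}\otimes\dots\otimes X_{j_p}\otimes\dots\otimes X'_{j_m}\otimes V^{\otimes n},
\]
where only the $p$-th factor is unprimed. For $m=0$ and $k\geq0$ this means $V^{\otimes n}$, and we set $\Gamma_k=0$ for $k<0$.

Choose the basis $\cB$ so that every $X_j$ and every $X_j'$ is spanned by a subset of it. The \emph{degree} $d(b)$ of $b\in\cB$ is the least $j$ with $b\in X_j$, or $\infty$ if there is none. Call $b$ \emph{exceptional} if $b\notin X'_\infty$. Then $\Gamma_k(I^{m,n})$ is spanned by the tensors $b_1\otimes\dots\otimes b_m\otimes u$ of total degree at most $k$ with at most one exceptional factor. This is a condition on content. By Lemma~\ref{le.grading}, $\Gamma_k$ extends to an exact functor from $\bT_{\End(V)}$ to $\fg^M$-modules. Hence $\overline\Gamma_k=\Gamma_k/\Gamma_{k-1}$ is exact too. Note that $\Gamma_0$ is the equivalence of Theorem~\ref{th.main}.

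For $j\ge1$, split the semisimple module $Q_j=X_j/X_{j-1}$ as $Q'_j\oplus Q''_j$, where $Q'_j=X'_j/X'_{j-1}$. Let $\bQ=\bigoplus_{j\ge1}Q_j$, with $Q_j$ in degree $j$. Let $[\bQ^{\otimes r}]_k$ be the sum of the $r$-fold products of modules $Q'_j$ and $Q''_j$ that have total degree $k$ and at most one factor of the second kind. Put $[\bS_\alpha\bQ]_k=\bS_\alpha\bQ\cap[\bQ^{\otimes|\alpha|}]_k$.

\begin{theorem}\label{th.socle}
For every non-degenerate pairing, every $M\in\bT_{\End(V)}$ and every integer $k\ge0$,
\[
\soc^{k+1}M=\sum_{i+j=k}\Gamma_j(M_i),\qquad
\soc^{k+1}M/\soc^kM\cong\bigoplus_{i+j=k}\overline\Gamma_j(M_i/M_{i-1}).
\]
In particular $\soc^{k+1}W_{\lambda,\mu}=\Gamma_k(W_{\lambda,\mu})$. The layers are
\begin{equation}\label{eq.layers}
\overline\Gamma_k(W_{\lambda,\mu})\cong\bigoplus_{\alpha,\beta}\bigl([\bS_\alpha\bQ]_k\otimes V_{\beta,\mu}\bigr)^{\oplus c^\lambda_{\alpha\beta}},
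\end{equation}
where the $c^\lambda_{\alpha\beta}$ are the Littlewood--Richardson coefficients.
\end{theorem}

Under the conditions of Theorem~\ref{th.length} we have $X'_j=X_j$, and $[\bS_\alpha\bQ]_k$ is the whole degree $k$ part of $\bS_\alpha\bQ$. If $V$ and $W$ have countable dimension, then $\bQ=V^*/W$ lies in degree one, and \eqref{eq.layers} is \cite[Corollary 3.6]{Chi}.

We begin with three lemmas. The first is a variant of \cite[Lemma 2.3]{Chi} and \cite[Lemma 4.4]{CP2}.

\begin{lemma}\label{le.ideal}
If $N$ is a $\fg^M$-module killed by $\fg$, then $\soc(N\otimes I^{m,n})=\soc N\otimes J_0^{m,n}$.
\end{lemma}

\begin{proof}
We first show that $J_0^{m,n}$ is essential in $I^{m,n}$ over $\fg$. Let $0\ne z\in E^{\otimes m}\otimes V_0^{\otimes n}$, where $E$ and $V_0$ have finite bases $(f_p)$ and $(u_q)$. Take dual families $v_p\in V$ and $w'_q\in W$. Choose independent $w_p\in W$ vanishing on $V_0$ and on all $v_p$. Then choose independent $v'_q\in V$ killed by $E$ and by all $w_p$ and $w'_q$. The operator $a=\sum v_p\otimes w_p+\sum v'_q\otimes w'_q$ lies in $\fg$ and satisfies
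\[
f_pa=w_p,\qquad w_pa=0,\qquad au_q=v'_q,\qquad av'_q=0.
\]
Applying $a$ to $z$ exactly $m+n$ times substitutes $w_p$ for $f_p$ and $v'_q$ for $u_q$, up to a non-zero scalar. The result is a non-zero element of $J_0^{m,n}$.

Direct sums of essential extensions are essential, so $N\otimes J_0^{m,n}$ contains the socle of $N\otimes I^{m,n}$. By (T3), the $\fg$-submodules of $N\otimes V_{\lambda,\mu}$ are the spaces $N'\otimes V_{\lambda,\mu}$ with $N'\subseteq N$. Such a space is $\fg^M$-stable exactly when $N'$ is. The lemma follows.
\end{proof}

\begin{lemma}\label{le.semisimple}
Let $R$ be a unital associative algebra. A finite tensor product of simple right $R$-modules, all but at most one of them absolutely simple, is semisimple over the Lie algebra $R$.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_p$ be the distinct absolutely simple factors. Let $S$ be the remaining factor, with $D=\End_R(S)$; if there is none, omit $S$ below. By the density theorem, the submodules of the tensor product are the same as for the Lie algebra $\End_D(S)\times\prod\End(T_i)$. By Schur--Weyl duality the product is a direct sum of modules $S\otimes\bigotimes\bS_{\lambda_i}T_i$. Each of these is the directed union of the spaces $S\otimes\bigotimes\bS_{\lambda_i}E_i$ with $E_i\subseteq T_i$ finite-dimensional. Those spaces are simple or zero over $\End_D(S)\times\prod\fgl(E_i)$, so the union is simple or zero.
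\end{proof}

The next lemma explains why only one exceptional factor is allowed.

\begin{lemma}\label{le.nosocle}
Let $Z$ be a right $R$-module with essential socle and no absolutely simple submodule. Then $Z\otimes Z$ has zero socle over the Lie algebra $R$.
\end{lemma}

\begin{proof}
We first show that $Z\otimes Z$ has no simple submodule over the associative algebra $\Lambda=R\otimes R$. Treating one factor at a time, we see that $\soc Z\otimes\soc Z$ is essential in $Z\otimes Z$ over $\Lambda$. So a simple submodule would embed in $S\otimes S'$ for simple $R$-modules $S,S'$ whose endomorphism rings $D,D'$ both differ from $\bC$.

The space $S\otimes S'$ is a free left module over $B=D\otimes D'$. By density, $\Lambda$ induces every $B$-linear map on any finite set of basis vectors. Hence the $\Lambda$-submodules of $S\otimes S'$ correspond to the right ideals of $B$; this is the Azumaya--Nakayama correspondence \cite[Chapter V]{J}. So the right socle of $B$ would be a non-zero two-sided ideal.

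Let $C$ and $C'$ be the centers of $D$ and $D'$. Every non-zero ideal of $B$ meets $C\otimes C'$ non-trivially. To see this, take a non-zero element $\sum d_i\otimes d'_i$ of the ideal with the fewest terms, normalized so that $d_1=1$. Its commutators with $D\otimes1$ are shorter, so they vanish, and the element lies in $C\otimes D'$. Now repeat the argument in the second factor, inside $C\otimes D'$.

The ring $C\otimes C'$ is a domain, because $\bC$ is algebraically closed, and $B$ is free over it. So the socle of $B$ contains a central non-zero-divisor $c$. Then $B\cong cB$ is semisimple and cyclic, hence of finite length as a right module. This contradicts Lemma~\ref{le.theta}.

Now suppose that $L\subseteq Z\otimes Z$ is a simple Lie submodule. The flip $\tau$ commutes with the Lie action, so we may assume that $\tau$ acts on $L$ by a sign. Let $\Lambda=\Lambda^+\oplus\Lambda^-$ be the eigenspace decomposition for the flip. The algebra $\Lambda^+$ is generated by the elements $a\otimes1+1\otimes a$, so $L\Lambda^+=L$. Therefore the $\tau$-eigenspaces of $P=L\Lambda$ are $L$ and $L\Lambda^-$.

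Let $P'\subseteq P$ be a non-zero $\tau$-stable $\Lambda$-submodule. If $P'\cap L=0$, then $P'\subseteq L\Lambda^-$, and so $P'\Lambda^-\subseteq P'\cap L=0$. A non-zero $z\in P'$ then satisfies $z(a\otimes1)=z(1\otimes a)$ for all $a\in R$. Its slices in the first position would span a non-zero finite-dimensional submodule of $Z$, which contains an absolutely simple one. This is excluded. Hence $P'\supseteq L$, and $P'=P$.

The cyclic $\Lambda$-module $P$ has a maximal submodule $P_1$, and we have just shown that $P_1\cap\tau P_1=0$. So $P$ has finite length and contains a simple $\Lambda$-submodule, a contradiction.
\end{proof}

Let $\Delta_k\subseteq I^{m,n}$ be the span of all tensors $b_1\otimes\dots\otimes b_m\otimes u$ of total degree at most $k$. It is a $\fg^M$-submodule. The union of the $\Delta_k$ is $\Delta_\infty=X_\infty^{\otimes m}\otimes V^{\otimes n}$.

\begin{proposition}\label{pr.layers}
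The module $\overline\Gamma_k(I_0^{m,n})$ is semisimple, and \eqref{eq.layers} holds.
\end{proposition}

\begin{proof}
With $Q_0=W$, the quotient $\Delta_k/\Delta_{k-1}$ is the direct sum of the modules $Q_{j_1}\otimes\dots\otimes Q_{j_m}\otimes V^{\otimes n}$ with $\sum j_p=k$. Inside it, $\overline\Gamma_k(I^{m,n})$ is the part with at most one factor $Q''_j$. A contraction involving position $p$ induces zero on a summand with $j_p>0$, and the usual contraction on a summand with $j_p=0$. Since $\overline\Gamma_k$ is exact, we obtain an isomorphism
\[
\overline\Gamma_k(I_0^{m,n})\cong\bigoplus_{r=0}^m\Ind_{\mathfrak S_r\times\mathfrak S_{m-r}}^{\mathfrak S_m}\bigl([\bQ^{\otimes r}]_k\otimes J_0^{m-r,n}\bigr),
\]
equivariant for $\fg^M$ and for the permutation group $\mathfrak S_m\times\mathfrak S_n$. The module $[\bQ^{\otimes r}]_k$ is killed by $\fg$, and it is semisimple by Lemma~\ref{le.semisimple}. So the right-hand side is semisimple by Lemma~\ref{le.ideal}. Taking the multiplicity space of the irreducible representation $(\lambda,\mu)$ of $\mathfrak S_m\times\mathfrak S_n$ gives \eqref{eq.layers}.
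\end{proof}

\begin{proposition}\label{pr.upper}
We have $\soc^{k+1}I^{m,n}\subseteq\Gamma_k(I^{m,n})$.
\end{proposition}

\begin{proof}
Write $L=\soc^{k+1}I^{m,n}$. We may assume $m\ge1$.

\emph{Step 1: $L\subseteq\Delta_\infty$.} Let $Q=V^*/W$. Applying Lemma~\ref{le.ideal} to the modules $Q/\soc^jQ$ gives, by induction on $j$,
\[
\soc^j(Q\otimes I^{m-1,n})\subseteq\soc^jQ\otimes I^{m-1,n}.
\]
Now use the quotient map $I^{m,n}\to Q\otimes I^{m-1,n}$ in each of the first $m$ positions.

\emph{Step 2: no basis tensor occurring in $L$ has two exceptional factors.} The module $Z=X_\infty/X'_\infty$ has essential socle. It has no absolutely simple submodule: if $y\in X_j$ generated one, all simple subquotients of $y\fg^M$ would be absolutely simple, which forces $y\in X_j'$. By Lemmas~\ref{le.nosocle} and \ref{le.ideal}, $Z\otimes Z\otimes I^{m-2,n}$ has zero socle when $m\geq2$. So $L$ is killed by the natural map from $\Delta_\infty$ to this module, for each choice of two positions.

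\emph{Step 3: $L\subseteq\Delta_k$.} We prove the following claim: if $z\in\Delta_\ell\setminus\Delta_{\ell-1}$ and $\ell\ge1$, then $a\cdot z\in\Delta_{\ell-1}\setminus\Delta_{\ell-2}$ for some $a\in\fg^M$. The claim shows that $\Delta_k/\Delta_{k-1}$ is essential in $\Delta_\infty/\Delta_{k-1}$, and so contains its socle. Step 3 then follows by induction on $k$.

Let $\cB_0\subset\cB$ be the finite set of basis vectors occurring in $z$. Choose $V_0$ with $z\in I^{m,n}(V_0)$, and fix a basis of $V_0^{\otimes n}$. Let $\bar z$ be the sum of the terms of $z$ of degree $\ell$. Let $j$ be the least positive degree of a basis vector occurring in $\bar z$. After permuting positions, $\bar z$ contains a term $b_1\otimes b_2\otimes\dots\otimes b_m\otimes u$ with $d(b_1)=j$. Let $y\in X_j\setminus X_{j-1}$ be the coefficient of $b_2\otimes\dots\otimes b_m\otimes u$ in $\bar z$. Put
\[
\mathfrak r=\{a\in\fg^M: ba\in X_{d(b)-1}\text{ for all }b\in\cB_0\}.
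\]
This right ideal is the annihilator of an element of a semisimple module, so $\fg^M/\mathfrak r$ is a semisimple right module.

We look for $a\in\mathfrak r$ with $aV_0=0$ such that $ya$ involves a vector $b'\in\cB$ of degree $j-1$ that does not occur in $\bar z$.
\begin{itemize}
\item Suppose $j\ge2$. If $y\mathfrak r\subseteq X_{j-2}$, then $y$ generates a semisimple submodule of $V^*/X_{j-2}$, contrary to $y\notin X_{j-1}$. So $ya\notin X_{j-2}$ for some $a\in\mathfrak r$. Replace $a$ by $a(1-\epsilon)$, where $\epsilon\in V\otimes W$ is the identity on $V_0$. This changes $ya$ only by an element of $W$. By minimality of $j$, no basis vector of degree $j-1$ occurs in $\bar z$.
\item Suppose $j=1$. Take $a=v\otimes w$, where $v$ is killed by $\cB_0\cap W$ but not by $y$, and $w\in W$ vanishes on $V_0$ and lies outside the span of $\cB_0$.
\end{itemize}
For such an $a$ we have $a\cdot z\in\Delta_{\ell-1}$ and $a\cdot z\equiv a\cdot\bar z$ modulo $\Delta_{\ell-2}$. The tensor $b'\otimes b_2\otimes\dots\otimes b_m\otimes u$ has degree $\ell-1$. It can arise in $a\cdot\bar z$ only from the action in the first position, because $b'$ does not occur in $\bar z$. Its coefficient is therefore minus the coefficient of $b'$ in $ya$, which is non-zero. This proves the claim.

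Steps 2 and 3 together give the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.socle}]
Let $G_k\subseteq I^{m,n}$ consist of the tensors $z$ with $c(z)\in\Gamma_{k-i}(I^{m-i,n-i})$ for all $i\ge0$ and all $i$-fold contractions $c$. We show that $G_k=\soc^{k+1}I^{m,n}$.

The contractions embed $G_k/G_{k-1}$ in a direct sum of modules $\overline\Gamma_{k-i}(I^{m-i,n-i})$. Each component of the image is killed by any further contraction, so it lies in $\overline\Gamma_{k-i}(I_0^{m-i,n-i})$. By Proposition~\ref{pr.layers}, $G_k/G_{k-1}$ is semisimple. As $G_{-1}=0$, we get $G_k\subseteq\soc^{k+1}I^{m,n}$.

Conversely, a $1$-fold contraction kills the socle, by Lemma~\ref{le.ideal} with $N=\bC$. So it lowers the index of the socle filtration by at least one. An $i$-fold contraction thus maps $\soc^{k+1}$ into $\soc^{k+1-i}$, which lies in $\Gamma_{k-i}$ by Proposition~\ref{pr.upper}. Hence $\soc^{k+1}I^{m,n}\subseteq G_k$.

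Now embed $M$ in a sum $I$, so that $\soc^{k+1}M=M\cap G_k$. By Lemma~\ref{le.grading}, the spaces $M\cap G_k$ and $\Gamma_j(M_i)$ meet each $I(V_0)$ in graded subspaces. Let $z\in M\cap I(V_0)$ be homogeneous and lie in $\Gamma_j\setminus\Gamma_{j-1}$. Every contraction of $z$ is zero or has the same content as $z$. So $z\in G_k$ if and only if $j\le k$ and all $(k-j+1)$-fold contractions kill $z$. By (T3) this says that $z\in\Gamma_j(M_{k-j})$, which proves the first formula.

The same description of homogeneous elements shows that the natural surjection
\[
\bigoplus_{i+j=k}\Gamma_j(M_i)\big/\bigl(\Gamma_{j-1}(M_i)+\Gamma_j(M_{i-1})\bigr)\longrightarrow\soc^{k+1}M/\soc^kM
\]
is injective. By exactness, the summands on the left are the modules $\overline\Gamma_j(M_i/M_{i-1})$. Formula \eqref{eq.layers} was proved in Proposition~\ref{pr.layers}.
\end{proof}

\section{Pairings with prescribed \texorpdfstring{$V^*/W$}{V*/W}}\label{se.real}

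It is natural to ask whether absolute simplicity is automatic in Theorem~\ref{th.length}, as it is for the pairings of \cite{Chi,CP2}. If so, finite length of $V^*$ would be enough. We show that this fails even when $V$ has countable dimension. Let $\mathfrak c$ be the cardinality of the continuum.

\begin{theorem}\label{th.real}
Let $K$ be $\bC$ or $\bC(t)$. Let $R\neq0$ be a finite-dimensional unital $K$-algebra, and $N$ a faithful right $R$-module of cardinality at most $\mathfrak c$. Then there is a non-degenerate pairing, with $V$ of countable dimension, and an isomorphism of associative algebras $\fg^M/(V\otimes W)\cong R$ under which $V^*/W\cong N$.
\end{theorem}

\begin{corollary}\label{co.sharp}
There is a pairing with $V$ of countable dimension for which $V^*$ has length two over $\fg^M$, while $V^*\otimes V^*$ has infinite length.
\end{corollary}

\begin{proof}
Take $R=N=\bC(t)$ and apply Theorem~\ref{th.length}.
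\end{proof}

In this example Theorem~\ref{th.socle} shows that the socle filtration of $V^*\otimes V^*$ stops at $W\otimes V^*+V^*\otimes W$. The choice $R=N=\bC$ gives a hyperplane $W$ with $\fg^M=\bC\oplus(V\otimes W)$. More generally, every non-zero finite-dimensional module over any complex algebra occurs as $V^*/W$, with the same image algebra. All of these last pairings satisfy the conditions of Theorem~\ref{th.length}.

We eliminate unwanted operators one at a time inside a completion. This idea goes back to the realization theorems for endomorphism rings of abelian groups, such as Corner's \cite{Co1,Co2}.

Let $\Omega=\bC((t))\supset K$, fix a $K$-basis $r_1,\dots,r_d$ of $R$, and put
\[
X=\bigoplus_i\bC[[t]]\,r_i\ \subset\ \widehat X=\Omega\otimes_KR.
\]
Then $X=V^*$, where $V$ is the span of the coefficient functionals on $X$. A linear map from $X$ to $\Omega$ or $\widehat X$ is \emph{continuous} if each coefficient of the output is a finite linear combination of coefficients of the input. The continuous maps $X\to X$ are exactly the maps $f\mapsto fa$ with $a\in\End(V)$. Call $a$ \emph{standard} if $f\mapsto fa-fr$ has finite rank for some $r\in R$.

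A $K$-linear map $\psi:Z\to N$, defined on a $K$-subspace $Z\subseteq\Omega$, gives an $R$-linear map
\[
\phi:Z\otimes_KR\to N,\qquad\phi\Bigl(\sum\omega_ir_i\Bigr)=\sum\psi(\omega_i)r_i.
\]

\begin{lemma}\label{le.step}
Suppose that $\dim_KZ<\mathfrak c$. Then $Z\ne\Omega$. If $a\in\End(V)$ is not standard, then $\psi$ extends to a subspace $Z'\supseteq Z$ with $\dim_KZ'/Z<\infty$, in such a way that $\phi(f)=0$ and $\phi(fa)\ne0$ for some $f\in X$.
\end{lemma}

\begin{proof}
Let $k_0\subset\bC$ be the field generated by the matrix entries of $a$ and the coefficients of a $K$-basis of $Z$. Then $|k_0|<\mathfrak c$. So we can choose $f=\sum f_ir_i\in X$ whose family $x$ of coefficients is algebraically independent over $k_0$. This element has the following property.
\begin{itemize}
\item[(G)] If $s:X\to\Omega$ is continuous, has matrix entries in a finitely generated extension of $k_0$, and satisfies $s(f)\in Z$, then $s$ has finite rank.
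\end{itemize}
Indeed, the entries of $s$ and the coefficients of $s(f)$ all lie in one finitely generated extension $k_1$ of $k_0$. Among its generators choose a transcendence basis $y$ of $k_1(x)$ over $k_0(x)$. Then choose a finite subfamily $x_0\subset x$ such that the generators of $k_1$ are algebraic over $k_0(x_0,y)$. The family $x\setminus x_0$ is algebraically independent over $k_1(x_0)$. Each coefficient of $s(f)$ is a $k_1$-linear combination of members of $x$ and lies in $k_1$, so it involves only $x_0$. This proves (G).

For $c_i\in K$, the map $g\mapsto\sum c_ig_i$ has finite rank only when all $c_i=0$. So by (G) the $f_i$ are $K$-independent modulo $Z$. In particular $Z\neq\Omega$, as this part of the argument applies to any $a$. Write $fa=\sum h_jr_j$, and put $Z_1=Z+\sum Kf_i$ and $Z'=Z_1+\sum Kh_j$.

Suppose first that $Z'\ne Z_1$. Extend $\psi$ to $Z'$ with $\psi(f_i)=0$. We are done unless $\phi(fa)=0$. In that case take a non-zero $K$-linear form $\eta$ on $Z'$ vanishing on $Z_1$. Then $r=\sum\eta(h_j)r_j\ne0$, so $nr\ne0$ for some $n\in N$. Replacing $\psi$ by $\psi+\eta(\cdot)n$ keeps $\phi(f)=0$ and makes $\phi(fa)=nr$.

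Suppose now that $Z'=Z_1$, say $h_j=z_j+\sum_ic_{ij}f_i$ with $z_j\in Z$ and $c_{ij}\in K$. Define a $K$-linear map $c:R\to R$ by $c(r_i)=\sum_jc_{ij}r_j$. By (G), applied to each component, the map $g\mapsto ga-(1\otimes c)g$ has finite rank. Since $a$ is not standard, $c$ is not right multiplication by $c(1)$. By faithfulness there are $r\in R$ and $n\in N$ with $nc(r)\ne nrc(1)$. Write $n\otimes r-nr\otimes1=\sum n_i\otimes r_i$ in $N\otimes_KR$. Then
\[
\sum n_ir_i=0,\qquad\sum n_ic(r_i)\ne0.
\]
The two extensions $\psi(f_i)=0$ and $\psi(f_i)=n_i$ both give $\phi(f)=0$. They give different values of $\phi(fa)=\sum\psi(z_j)r_j+\sum\psi(f_i)c(r_i)$, so one of them works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.real}]
Start with $\psi=0$ on the $K$-span of $\bC[t,t^{-1}]$. There are at most $\mathfrak c$ non-standard operators and at most $\mathfrak c$ elements of $N$. We extend $\psi$ by transfinite recursion of length $\mathfrak c$, taking unions at limit stages. At each stage we apply Lemma~\ref{le.step} to the next non-standard operator, and we send one further vector outside the current domain to the next element of $N$. At stage $\xi$ the domain has dimension at most $\max(\aleph_0,|\xi|)<\mathfrak c$, so the lemma applies. At the end, extend $\psi$ to all of $\Omega$.

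Let $W=X\cap\ker\phi$. It contains all elements of $X$ with polynomial components, so its pairing with $V$ is non-degenerate. The map $\phi$ is onto and kills the elements with Laurent polynomial components. Hence it induces an isomorphism $X/W\cong N$.

By construction every $a\in\fg^M$ is standard, say $fa=fr+s(f)$ with $s$ continuous and of finite rank. For $f\in W$ we get $\phi(s(f))=\phi(fa)-\phi(f)r=0$. The map $s$ factors through evaluation on finitely many vectors of $V$, so $s(W)=s(X)$. Therefore $\phi\circ s=0$, and $a$ acts on $N$ as $r$.

Since $N$ is faithful, $a\mapsto r$ is a well-defined algebra homomorphism $\fg^M\to R$. Its kernel consists of the finite-rank operators $a$ with $Xa\subseteq W$, that is, of $V\otimes W$. To see that it is onto, take $r\in R$ and let $fa$ be $fr$ with the negative powers of $t$ deleted. This map is continuous and satisfies $\phi(fa)=\phi(f)r$. So $a$ lies in $\fg^M$ and maps to $r$.
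\end{proof}

\end{document}
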